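# Entanglement spectrum and half-chain factors of critical random XX and Ising chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** It is shown that the ground states of the critical random XX and transverse field Ising chains are entangled across a cut like a collection of exact singlets, up to a summable error. This holds for arbitrarily weak disorder and confirms, for these models and a single cut, the flat entanglement spectrum predicted by the strong disorder renormalization group. It follows that the von Neumann algebra of a half-chain is the hyperfinite factor of type $II_\infty$, whereas without disorder it is of type $III_1$. The type is also determined for all couplings driven by a finite Markov chain.

## 0. Introduction

This paper is concerned with the ground states of two inhomogeneous quantum spin chains. Given a bounded sequence $(t_n)_{n\in\mathbb Z}$ of positive reals, the *XX chain* and the *Ising chain* have the formal Hamiltonians
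$$
\sum_n t_n(\sigma_n^+\sigma_{n+1}^-+\sigma_n^-\sigma_{n+1}^+)\qquad\text{and}\qquad-\sum_j\big(t_{2j-1}\sigma_j^z+t_{2j}\sigma_j^x\sigma_{j+1}^x\big).\tag{0-1}
$$
We cut the chain between the spins $0$ and $1$. The *half-chain algebra* $\mathcal M$ is the von Neumann algebra generated by the spins to the right of the cut in the ground state representation.

Let $h$ be the Jacobi matrix on $\ell^2(\mathbb Z)$ with zero diagonal and off-diagonal entries $t_n$. In both models the state of the right half is determined by the compression $S$ of $\operatorname{sgn}h$ to $\ell^2(\{1,2,\dots\})$. The spectrum of $S$ is the (one-particle) *entanglement spectrum*. An eigenvalue $x$ describes a two-level system with probabilities $(1\pm x)/2$. Thus $x=\pm1$ means no entanglement, and $x=0$ corresponds to one half of a singlet.

We call random couplings *standard* if $(t_{2j-1},t_{2j})$ is a fixed bounded function of $\zeta_j$, where $(\zeta_j)_{j\in\mathbb Z}$ is an i.i.d. sequence or a stationary irreducible finite Markov chain, and $\mathbb E|\log t_n|^{2+\epsilon}<\infty$ for some $\epsilon>0$. Put
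$$
\kappa_j:=\log\frac{t_{2j-1}}{t_{2j}},\qquad\bar\kappa:=\mathbb E\kappa_1,\qquad\sigma^2:=\lim_{j\to\infty}\frac1j\operatorname{Var}(\kappa_1+\dots+\kappa_j).
$$
The *critical random* case is $\bar\kappa=0$, $\sigma>0$. It includes all non-constant bounded i.i.d. couplings satisfying the moment condition.

The renormalization group of Dasgupta and Ma [DaMa], developed by Fisher in [Fi1] and [Fi2], describes the critical random ground state as a product of singlets of all lengths. The method is believed to be asymptotically exact however weak the disorder is. Refael and Moore derived from it a logarithmic law for the entanglement entropy [ReMo1]. They later conjectured that, although the entropy is similar to that of a clean critical chain, the entanglement spectrum is qualitatively different and much simpler [ReMo2]. For a product of singlets it is flat, so that all Rényi entropies coincide. This prediction was examined in [La], [FaCaMo] and [PoYa], and the last paper reports only qualitative agreement at moderate disorder. The arguments in these works are heuristic or numerical. Related rigorous results concern the density of states of $h$ [KoVi] and the classical random field Ising chain [CoGiHu].

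The same problem appears in the classification of infinite entanglement by the type of $\mathcal M$ (see [Ke–We] and [LuStWi2]). The clean XX chain gives type $III_1$ ([Mat], [Ke–We]). Van Luijk, Stottmeister and Wilming extended this to critical translation invariant free fermions [LuStWi1]. Recently Liu and Yi constructed translation invariant states of type $II_\infty$ whose parent Hamiltonians have infinite range. They also showed that translation invariant free fermions with exponentially decaying hopping (and no flat band at the Fermi energy) give only the types $I$ and $III_1$ [LiYi]. None of these results applies to disordered chains. Moreover, it is not enough to know that long singlets are nearly perfect. By [ArWo], the type depends on whether their defects are square summable.

We prove the following form of the conjecture.

**Theorems 4.4 and 5.1.** *Let the couplings be standard, $\bar\kappa=0$ and $\sigma>0$.*

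*(i) Almost surely, the essential spectrum of $S$ is $\{-1,0,1\}$. The eigenvalues $x_i$ of $S$ satisfy $\sum_i\big(x_i^2(1-x_i^2)\big)^p<\infty$ for each $p>0$, and*
$$
\#\{i\mid\epsilon\le|x_i|\le1/2\}\le\Big(\frac13+o(1)\Big)\log\log\frac1\epsilon\qquad\text{as }\epsilon\to0.
$$

*(ii) There are random integers $n_N\to\infty$ with the following property. For each $\alpha\in(0,\infty]$, the Rényi entropy of order $\alpha$ of one half of the XX chain on $2N$ sites ($N$ even) differs from $n_N\log2$ by a tight sequence of random variables. The same holds for the Ising chain on $N$ sites with $\frac12n_N\log2$.*

This leads to a classification of the half-chain algebras.

**Theorem 6.3.** *For standard couplings, the following hold almost surely in both models.*

*(i) If $\bar\kappa\ne0$ then $\mathcal M$ is of type $I$.*

*(ii) If $\bar\kappa=0$ and $\sigma>0$ then $\mathcal M$ is the hyperfinite factor of type $II_\infty$.*

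*(iii) If $\bar\kappa=\sigma=0$ and $\mathbb Et_0^{-2}<\infty$ then $\mathcal M$ is a factor of type $III_1$.*

The main difficulty is that for weak disorder the first steps of the renormalization group have no small parameter. We therefore do not iterate it. Instead we write the block of $\operatorname{sgn}h$ that connects the two halves as an exact integral over the energy scales. Its weight is expressed through the Weyl functions of the halves, and each transversal zero of a certain scalar function $F$ contributes one singlet. A defect can arise only if, at one and the same scale, $F$ is small and the logarithm of one of the Weyl functions changes its slope. Since the halves are essentially independent, these double coincidences have summable probabilities.

The paper is organized as follows. In Section 1 we recall the reduction to free fermions and relate the type of $\mathcal M$ to the spectrum of $S$. Section 2 contains the integral formula and the estimates for the Weyl functions. In Section 3 we describe the spectrum of $S$ under a deterministic non-resonance condition. In Section 4 this condition is verified for all couplings that admit a Brownian approximation. Finite chains are considered in Section 5, and the types are computed in Section 6. Section 7 contains remarks and open problems.

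## 1. Free fermion chains and their half-chain algebras

Let $(\delta_n)$ be the standard basis of $\ell^2(\mathbb Z)$, so that $h\delta_n=t_{n-1}\delta_{n-1}+t_n\delta_{n+1}$. Put $L:=\{n\le0\}$ and $R:=\{n\ge1\}$. Denote by $P_L,P_R$ the corresponding projections and by $h_L,h_R$ the compressions of $h$. Define the *masses* $m_n$ by
$$
m_0=m_1=t_0^{-1},\qquad m_nm_{n+1}=t_n^{-2}\quad(n\in\mathbb Z).\tag{1-1}
$$
A solution of $h\psi=0$ supported on the sites of one parity satisfies $|\psi_n|^2=\mathrm{const}\cdot m_n$ on these sites. Hence $\ker h=0$ if and only if $\sum_jm_{2j}=\sum_jm_{2j+1}=\infty$. Similarly, $\ker h_R=0$ if and only if $\sum_{j\ge0}m_{2j+1}=\infty$.

We always assume that $\ker h=0$. Then $\Theta:=\operatorname{sgn}h$ is a self-adjoint unitary. Consider $S:=P_R\Theta P_R$ and $B:=P_L\Theta P_R$ as operators defined on $\ell^2(R)$. Then
$$
B^*B=1-S^2\qquad\text{and}\qquad|BS|^2=S^2(1-S^2).\tag{1-2}
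$$
Since $\Theta$ interchanges the even and the odd sites, the spectrum of $S$ is symmetric.

For even $N$, the compression $h_N$ of $h$ to $\{-N+1,\dots,N\}$ is invertible. Define $\Theta_N,S_N,B_N$ accordingly, and keep in (0-1) only the terms containing $t_n$ with $|n|<N$. The Jordan–Wigner transformation [LiScMa] turns the two Hamiltonians into $\sum t_n(c_n^*c_{n+1}+c_{n+1}^*c_n)$ and $i\sum t_n\gamma_n\gamma_{n+1}$. Here $\gamma_{2j-1},\gamma_{2j}$ are the Majorana operators of the $j$-th spin. The ground states are unique, even and quasi-free, with the two-point functions
$$
\omega_N(c_m^*c_n)=\tfrac12(1-\Theta_N)_{nm}\qquad\text{and}\qquad\omega_N(\gamma_m\gamma_n)=i^{n-m}(1+\Theta_N)_{mn}\tag{1-3}
$$
respectively. Since $h_N\to h$ strongly and $\ker h=0$, we have $\Theta_N\to\Theta$ strongly. Hence $\omega_N$ converges to a state $\omega$ of the infinite spin chain. We call $\omega$ the ground state.

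Let $(\pi,\Omega)$ be the GNS representation of $\omega$, and let $\mathfrak A_L,\mathfrak A_R$ be the spin algebras of the two halves. Then $\mathcal M=\pi(\mathfrak A_R)''$. The projection onto $\overline{\mathcal M\Omega}$ has central support $1$, because $\pi(\mathfrak A_L)\subset\mathcal M'$. Thus $\mathcal M$ is isomorphic to the von Neumann algebra of the state $\omega|_{\mathfrak A_R}$. If the Jordan–Wigner strings are started at the spin $1$, this restriction is the quasi-free state given by (1-3) with $S$ in place of $\Theta_N$.

We need two known facts.

**Lemma 1.1.**

*(i) ([PoSt], [Ar]) Let two quasi-free states be given by the same formula in (1-3), with self-adjoint contractions $S$ and $S'$. If both operators $(1\pm S)^{1/2}-(1\pm S')^{1/2}$ are Hilbert–Schmidt then the states are quasi-equivalent. In particular, their von Neumann algebras are isomorphic.*

*(ii) ([LuStWi1]) A gauge invariant quasi-free state whose covariance has a non-degenerate interval in its spectrum generates a factor of type $III_1$.*

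**Lemma 1.2.** *The following hold in both models.*

*(i) If $1-S^2$ is of trace class then $\mathcal M$ is of type $I$.*

*(ii) If $S^2(1-S^2)$ is of trace class and the essential spectrum of $S$ is $\{-1,0,1\}$ then $\mathcal M$ is the hyperfinite factor of type $II_\infty$.*

*(iii) If the spectrum of $S$ is $[-1,1]$ then $\mathcal M$ is a factor of type $III_1$.*

*Proof.* (i), (ii). Put $\phi(x):=\operatorname{sgn}x$ if $|x|>1/2$ and $\phi(x):=0$ otherwise. Then
$$
\big(\sqrt{1\pm x}-\sqrt{1\pm\phi(x)}\big)^2\le Cx^2(1-x^2)\qquad\text{on }[-1,1].
$$
Since $\phi$ is odd, $\phi(S)$ defines a quasi-free state in either model. By Lemma 1.1(i), we may replace $S$ with $\phi(S)$. The new state is the product of the trace over $\ker\phi(S)$ and a Fock state over the orthogonal complement. The grading is inner in the Fock representation. Hence $\mathcal M\cong\mathcal N\otimes\mathcal B(\mathcal H)$, where $\mathcal N$ is the algebra of the tracial part. In (i), $\mathcal N$ is finite dimensional. In (ii), $\mathcal N$ is the hyperfinite $II_1$ factor and $\dim\mathcal H=\infty$.

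(iii) For the XX chain this is Lemma 1.1(ii). For the Ising chain, write $\omega(\gamma_m\gamma_n)=(1+iT)_{mn}$ with $T$ real and antisymmetric. Suppose first that $\dim\ker T$ is even or infinite. Then $T=J|T|$ for a complex structure $J$ commuting with $T$. With respect to $J$, the state is gauge invariant and its covariance is $(1\pm|T|)/2$. So Lemma 1.1(ii) applies.

If $\dim\ker T$ is odd, let $J$ be the polar part of $T$. Choose real unit vectors $e_k$, $k\ge2$, in the spectral subspaces of $|T|$ for disjoint intervals contained in $(0,2^{-k}]$. Let $Q$ project onto the span of all $e_k$ and $Je_k$. Then $(1-Q)T(1-Q)$ has an infinite dimensional kernel. It differs from $T$ by a Hilbert–Schmidt operator acting within the spectral subspace $|T|\le1/4$. Such a perturbation preserves the essential spectrum and satisfies the condition of Lemma 1.1(i). We are thus back in the first case. ∎

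## 2. An integral formula for the entanglement across a cut

Everything in this section applies to $h$ and to each $h_N$.

Consider one of the two halves. Write $k$ for its operator $h_L$ or $h_R$, and $\delta$ for its boundary vector $\delta_0$ or $\delta_1$. For $s\in\mathbb R$ and $E:=e^{-s}$, put
$$
a:=E\langle\delta,(k^2+E^2)^{-1}\delta\rangle,\qquad X(s):=\sqrt{E/a}\;E(k^2+E^2)^{-1}\delta,\qquad Y(s):=\sqrt{E/a}\;k(k^2+E^2)^{-1}\delta.
$$
The real vector $X(s)$ is supported on the sites having the parity of the boundary site, and $Y(s)$ on the other sites. We have $(k-iE)^{-1}\delta=\sqrt{a/E}\,(Y+iX)$, and $ia$ is the Weyl function of $k$ at $iE$. We also set
$$
A(s):=\log(t_0a),\qquad u(s):=s-A(s),\qquad v(s):=s+A(s),\qquad\rho:=\min(\|X\|,\|Y\|).
$$
A subscript $L$ or $R$ is added when the half must be specified.

**Lemma 2.1.**

*(i) $\|X\|^2+\|Y\|^2=1$, $u'=2\|Y\|^2$ and $v'=2\|X\|^2$.*

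*(ii) $\|X'\|\le3\rho$ and $\|Y'\|\le3\rho$.*

*(iii) For all $s,r$ we have $X(s)\perp Y(r)$, $\langle X(s),X(r)\rangle\ge0$ and $\langle Y(s),Y(r)\rangle\ge0$. If $s\ne r$ then*
$$
\langle X(s),X(r)\rangle=\frac{\sinh\big((v(s)-v(r))/2\big)}{\sinh(s-r)}.\tag{2-1}
$$

*(iv) For each $n\in\mathbb Z$ and $l\ge1$, all the vectors $X(s),Y(s)$ with $s\in[n,n+1]$ lie within $e^2(1-e^{-2})^l$ of a subspace of dimension at most $2l$.*

*Proof.* Let $\nu$ be the spectral measure of $k$ at $\delta$. Then
$$
a=\int\frac{E\,d\nu(\lambda)}{\lambda^2+E^2},\qquad\frac{da}{ds}=\int\frac{E(E^2-\lambda^2)}{(\lambda^2+E^2)^2}\,d\nu(\lambda).
$$
Hence $\|X\|^2+\|Y\|^2=1$ and $A'=\|X\|^2-\|Y\|^2$. This gives (i).

Put $\Pi:=E^2(k^2+E^2)^{-1}$. Differentiation yields
$$
X'=\big(\|Y\|^2-2(1-\Pi)\big)X,\qquad Y'=\big(2\Pi-\|X\|^2\big)Y.
$$
Both $\|(1-\Pi)X\|^2$ and $\|\Pi Y\|^2$ are bounded by $\langle X,(1-\Pi)X\rangle=\langle Y,\Pi Y\rangle\le\rho^2$. This proves (ii).

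In (iii), the orthogonality is due to the disjoint supports. The other two inner products are integrals of non-negative functions against $\nu$. Formula (2-1) follows by expanding $(\lambda^2+e^{-2s})^{-1}(\lambda^2+e^{-2r})^{-1}$ in partial fractions.

Finally, let $s\in[n,n+1]$ and $z:=1-e^{2(n-s)}\le1-e^{-2}$. The Neumann series gives $X(s)=c\sum_{j\ge0}z^j\Pi(n)^jX(n)$. Here $0<c\le1$, because $E$ and $E/a=t_0e^{-v}$ do not increase with $s$. The same is true for $Y$. Keeping the terms with $j<l$, we obtain (iv). ∎

The two halves interact through the function
$$
F:=A_L+A_R=2s-u_L-u_R=v_L+v_R-2s.
$$
For real vectors, $\xi\eta^{\mathsf T}$ denotes the operator $\psi\mapsto\langle\eta,\psi\rangle\xi$. We write $\|\cdot\|_1$ for the trace norm.

**Proposition 2.2.** *Put*
$$
D(s):=\frac{X_L(s)X_R(s)^{\mathsf T}-Y_L(s)Y_R(s)^{\mathsf T}}{\pi\cosh(F(s)/2)},\qquad B^{(r)}:=\int_{-\infty}^rD(s)\,ds.
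$$
*Then $\|D(s)\|_1\le e^{-|F(s)|/2}$ and $\|D(s)\|_1\le t_0e^s$. Moreover,*
$$
B^{(r)}=\frac2\pi P_L\arctan(e^rh)P_R.\tag{2-2}
$$
*In particular, $\|B^{(r)}\|\le1$ and $B^{(r)}\to B$ strongly as $r\to\infty$.*

*Proof.* The two bounds follow from Lemma 2.1(i) and the inequality $a\le1/E$.

The operator $h$ is the sum of $h_L\oplus h_R$ and $t_0(\delta_0\delta_1^{\mathsf T}+\delta_1\delta_0^{\mathsf T})$. Let $\psi\in\ell^2(R)$ and $\varphi:=(h-iE)^{-1}\psi$. Then
$$
P_L\varphi=-t_0\varphi_1(h_L-iE)^{-1}\delta_0,\qquad P_R\varphi=(h_R-iE)^{-1}(\psi-t_0\varphi_0\delta_1).
$$
Solving for $\varphi_1$, we get
$$
P_L(h-iE)^{-1}P_R=-\frac{t_0\sqrt{a_La_R}}{E(1+t_0^2a_La_R)}\,(Y_L+iX_L)(Y_R+iX_R)^{\mathsf T},
$$
where the transposition involves no complex conjugation. Take the real parts of the matrix entries and use $t_0^2a_La_R=e^F$. This gives
$$
P_L\,Eh(h^2+E^2)^{-1}P_R=\frac\pi2D(s).
$$
Integration over $s\le r$ yields (2-2). ∎

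We now estimate $u$ and $v$ in terms of the masses. Enumerate the sites of a half by $j=1,2,\dots$, starting from the cut, and let $\mu_j$ be their masses. Thus $\mu_j=m_j$ on the right and $\mu_j=m_{1-j}$ on the left. Put
$$
M^+(\ell):=\sum_{j\le\ell,\ j\text{ odd}}\mu_j,\qquad M^-(\ell):=\sum_{j\le\ell,\ j\text{ even}}\mu_j.
$$
Estimates of the following kind are classical in the theory of strings (cf. [KaKr], [Kas]). We include the short proof.

**Lemma 2.3.** *For all $s$ and all $\ell\ge2$ (with $\ell\le N$ in the case of $h_N$),*
$$
e^{u(s)}\le M^+(\ell)+\frac{e^{2s}}{M^-(\ell)},\qquad e^{v(s)}\le M^-(\ell)+\frac{e^{2s}}{M^+(\ell)}.\tag{2-3}
$$

*Proof.* Let $a_j$ be the function $a$ of the part of the half that starts at its $j$-th site. By the Schur complement formula and (1-1), $a_j^{-1}=E+a_{j+1}/(\mu_j\mu_{j+1})$. For $h_N$ we set $a_{N+1}/\mu_{N+1}:=0$. Define $g_1:=1$ and $g_j/g_{j-1}:=a_j/\mu_j$ for $j\ge1$. Then $g_0=e^{-A}$ and
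$$
g_{j-1}-g_{j+1}=E\mu_jg_j.\tag{2-4}
$$
In particular, $g_j$ decreases along the even and along the odd indices.

Let $j_0$ and $j_1$ be the even and the odd element of $\{\lfloor\ell\rfloor,\lfloor\ell\rfloor+1\}$. Summing (2-4) over the odd and over the even $j\le\ell$, we obtain
$$
EM^+g_{j_1}\le g_0\le EM^+g_1+g_{j_0},\qquad EM^-g_{j_0}\le g_1\le EM^-g_0+g_{j_1}.
$$
Hence $g_0/g_1\le EM^++1/(EM^-)$ and $g_1/g_0\le EM^-+1/(EM^+)$. It remains to divide by $E$. ∎

## 3. Non-resonant chains

Fix $\theta\in(0,1)$. We say that the chain is *non-resonant on* $(s_0,s_1)$, where $s_1\le\infty$, if for each $s\in(s_0,s_1)$,
$$
|F(s)|\ge s^\theta\qquad\text{or}\qquad\max(\rho_L(s),\rho_R(s))\le e^{-s^\theta}.\tag{3-1}
$$
We assume (3-1) throughout this section. Increasing $s_0$, we may suppose that it exceeds any given constant depending on $\theta$. A quantity is called *negligible at $s$* if it is bounded by $Ce^{-cs^\theta}$, where $C,c>0$ depend only on $\theta$.

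Consider the open set $G:=\{s\in(s_0,s_1)\mid|F(s)|<s^\theta\}$. By continuity, on each component of $G$ each half is of one of two kinds. Either $\|Y(s)\|\le e^{-s^\theta}$ throughout (*kind $X$*), or $\|X(s)\|\le e^{-s^\theta}$ throughout (*kind $Y$*). By Lemma 2.1(i), there are two possibilities.

- The halves are of different kinds. Then $|F'(s)|\le2e^{-2s^\theta}$ and $\|D(s)\|_1\le e^{-s^\theta}$.
- Both halves are of kind $X$, or both are of kind $Y$. Then $F'(s)$ lies within $4e^{-2s^\theta}$ of $2$, or of $-2$, respectively.

In the second case, a component that starts at $s_-$ has length at most $2s_-^\theta$. If such a component meets $[2s_0,s_1/2]$, we call it a *window*. Both endpoints of a window lie in $(s_0,s_1)$.

A point of $[2s_0,s_1/2]$ is *admissible* if it lies in no window. Every segment $[r,2r]\subset[2s_0,s_1/2]$ contains an admissible point.

**Lemma 3.1.** *Each window $I$ contains a unique zero $s_I$ of $F$, and $F$ has opposite signs at the endpoints of $I$. There are vectors $\xi_I,\eta_I$ of norm at most $1$ such that*
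$$
\Big\|\int_ID(s)\,ds-\xi_I\eta_I^{\mathsf T}\Big\|_1,\qquad1-\|\eta_I\|\qquad\text{and}\qquad\|S\eta_I\|
$$
*are negligible at $s_I$. For a window of kind $X$, one can take $\eta_I=X_R(s_I)$.*

*Proof.* Let $I=(s_-,s_+)$ be of kind $X$. Both functions $F(s)\pm s^\theta$ increase on $I$, and $|F(s_\pm)|=s_\pm^\theta$. Hence $F(s_\pm)=\pm s_\pm^\theta$, and $F$ has a unique zero $s_I\in I$. Since $|F'|\le2$, we have $|s_\pm-s_I|\ge s_I^\theta/3$.

The difference $F(s)-2(s-s_I)$ is negligible on $I$, and $\int_{\mathbb R}ds/\cosh s=\pi$. Therefore
$$
\frac1\pi\int_I\frac{ds}{\cosh(F(s)/2)}-1
$$
is negligible. Put $\xi_I:=X_L(s_I)$ and $\eta_I:=X_R(s_I)$. By Lemma 2.1(ii), $X_L(s)-\xi_I$ and $X_R(s)-\eta_I$ are negligible on $I$. So are $Y_L(s)$ and $Y_R(s)$. This gives the first two estimates.

By Lemma 2.1(iii), $\langle\xi_I,D(s)\eta_I\rangle\ge0$ for *every* $s\in\mathbb R$. Hence
$$
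\|B\eta_I\|\ge\langle\xi_I,B\eta_I\rangle\ge\int_I\langle\xi_I,D(s)\eta_I\rangle\,ds,
$$
and the right-hand side is negligibly close to $1$. By (1-2), $\|S\eta_I\|^2=\|\eta_I\|^2-\|B\eta_I\|^2$ is negligible.

For a window of kind $Y$, take $\xi_I:=-Y_L(s_I)$ and $\eta_I:=Y_R(s_I)$ and argue in the same way. ∎

At an admissible point $s$, the norm $\|D(s)\|_1$ is negligible. The windows are disjoint and have length at least $1$. Hence for admissible $r<r'$, both quantities
$$
\Big\|B^{(r')}-B^{(r)}-\sum_{I\subset(r,r')}\xi_I\eta_I^{\mathsf T}\Big\|_1\qquad\text{and}\qquad\big\|(B^{(r')}-B^{(r)})S\big\|_1\tag{3-2}
$$
are negligible at $r$.

**Proposition 3.2.** *For each $p>0$ there is a constant $C(p,\theta,s_0,t_0)$ such that $\operatorname{Tr}|B^{(r')}S|^p\le C(p,\theta,s_0,t_0)$ for all admissible $r'$.*

*Proof.* Let $n\ge2s_0$ be an integer. If $r'\le2n$, put $r:=r'$. Otherwise choose an admissible $r\in[n,2n]$. By (3-2) and Proposition 2.2, $B^{(r')}S$ differs from $\big(\int_{-n}^rD(s)\,ds\big)S$ by at most $t_0e^{-n}$ plus a quantity negligible at $n$.

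Apply Lemma 2.1(iv) with $l=n$ to $X_L$ and $Y_L$ on each of the $3n$ unit segments of $[-n,2n]$. It shows that $\int_{-n}^rD(s)\,ds$ lies within $Cn(1-e^{-2})^n$ of an operator of rank at most $6n^2$.

Thus the $(6n^2+1)$-th singular value of the contraction $B^{(r')}S$ is at most $t_0e^{-n}+Ce^{-cn^\theta}$. The assertion follows by summation over $n$. ∎

**Proposition 3.3.** *Let $s_1=\infty$. Then $\operatorname{Tr}\big(S^2(1-S^2)\big)^p<\infty$ for each $p>0$. Let $w(r)$ be the number of windows with $s_I\le r$. Then there is $C$ such that for all small $\epsilon$, the number of eigenvalues $x$ of $S$ with $\epsilon\le|x|\le1/2$ is at most*
$$
w\big(C(\log\epsilon^{-1})^{1/\theta}\big)+C.
$$

*Proof.* By (3-2), $B^{(r')}S\to BS$ in trace norm along the admissible points. So the first claim follows from Proposition 3.2 and (1-2).

By (3-2) again, $B=B_0+\sum_I\xi_I\eta_I^{\mathsf T}$, where $B_0$ is of trace class and the series converges strongly. Fix an operator $B_1$ of finite rank with $\|B_0-B_1\|\le1/4$. For a suitable $C$, the number $r:=C(\log\epsilon^{-1})^{1/\theta}$ satisfies $\sum_{s_I>r}\|S\eta_I\|\le\epsilon/4$.

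Suppose that the spectral subspace of $|S|$ for $[\epsilon,1/2]$ has dimension greater than $w(r)+\operatorname{rank}B_1$. Then it contains a unit vector $\psi\in\ker B_1$ which is orthogonal to all $\eta_I$ with $s_I\le r$. For the other windows, $|\langle\eta_I,\psi\rangle|\le\|S\eta_I\|/\epsilon$. Hence $\|B\psi\|\le1/2$. On the other hand, $\|B\psi\|^2=1-\|S\psi\|^2\ge3/4$, a contradiction. ∎

## 4. Brownian couplings

Consider random couplings such that $\sup_nt_n<\infty$ and $\limsup_{n\to+\infty}t_n>0$ almost surely. We call them *Brownian* if, possibly on a larger probability space, there are independent Brownian motions $Z_L,Z_R$ and a constant $\gamma\in(0,1/2)$ such that on each half
$$
\log\mu_j=(-1)^{j+1}Z(j)+O(j^\gamma)\qquad\text{almost surely.}\tag{4-1}
$$
The Brownian motions start at $0$ and have zero drift and positive variance. It follows from (4-1) that $M^\pm(\infty)=\infty$ on both halves. Thus $\ker h=0$ and $\ker h_R=0$.

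For a Brownian motion $Z$, put $Z^\pm(\ell):=\max_{[0,\ell]}(\pm Z)$ and
$$
\tau(s):=\inf\{\ell\mid Z^+(\ell)+Z^-(\ell)=2s\},\qquad\widehat A(s):=s-Z^+(\tau(s)).
$$
The function $\widehat A$ is continuous and piecewise linear on $(0,\infty)$, with slopes $\pm1$. Its corners do not accumulate in $(0,\infty)$, because at each corner $Z$ has to traverse its whole range. We let $\widehat F:=\widehat A_L+\widehat A_R$.

Let $0<K<s/2$. We say that the pair $(s,K)$ is *regular* for $Z$ if, for one of the two signs,
$$
\pm Z(\ell)\le Z^\pm(\tau(s-K))-K\qquad\text{for all }\ell\in[\tau(s-K),\tau(s+K)].\tag{4-2}
$$

**Lemma 4.1.**

*(i) $\widehat A(s)$ is uniformly distributed on $[-s,s]$.*

*(ii) The probability that $(s,K)$ is not regular is at most $2K/s$.*

*(iii) Almost surely, $\tau(s)=O(s^{2+\epsilon})$ as $s\to\infty$, for each $\epsilon>0$.*

*Proof.* (i) Let $0<x<2s$. Up to a null event, $Z^+(\tau(s))\ge x$ means that $Z$ hits $x$ before $x-2s$. This has probability $1-x/(2s)$.

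(ii) At the stopping time $\tau(s-K)$, the path is at its running minimum or at its running maximum. By symmetry, assume the former. Then $Z$ is $2s-2K$ below its running maximum. If it now falls by $4K$ before it rises by $2s-3K$, then (4-2) holds with the upper sign. The opposite event has probability $4K/(2s+K)$.

(iii) By the independence of increments and scaling, $\mathbb P(\tau(s)>js^2)\le c^j$ for some $c<1$ and all integers $j\ge1$. Apply the Borel–Cantelli lemma along the integer values of $s$. ∎

The next proposition is the main step.

**Proposition 4.2.** *Let the couplings be Brownian. Let $q\ge2$ be an integer such that $\theta:=1-1/q>2\gamma$. Then almost surely there is $s_0$ with the following properties.*

*(i) The infinite chain is non-resonant on $(s_0,\infty)$, and $F(s)=\widehat F(s)+o(s^\theta)$.*

*(ii) The chain $h_N$ is non-resonant on $(s_0,s_1)$ whenever $\tau_L(2s_1)\le N$ and $\tau_R(2s_1)\le N$.*

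*Proof.* Put $b_i:=i^q$ and $K_i:=2(b_{i+1}-b_i)$. Then $K_i\sim2qb_i^\theta$ and $K_i/b_i=O(1/i)$.

*Claim A. Almost surely, for all large $i$, either $|\widehat F(b_i)|>3K_i$ or $(b_i,K_i)$ is regular for both $Z_L$ and $Z_R$.*

By Lemma 4.1(i), the conditional probability of $|\widehat F(b_i)|\le3K_i$ given one of the two Brownian motions is at most $3K_i/b_i$. In view of Lemma 4.1(ii), the alternative fails at $i$ with probability at most
$$
2\cdot\frac{2K_i}{b_i}\cdot\frac{3K_i}{b_i}=O(i^{-2}).
$$
The claim now follows from the Borel–Cantelli lemma.

From now on we fix a typical realization and a large $i$, and we write $b,K$ for $b_i,K_i$. Consider one half. By Lemma 4.1(iii), $\tau(2b)^\gamma=o(K)$. The oscillation of $Z$ on the subintervals of length $2$ of $[0,\tau(2b)]$ is $O(\log b)$. Hence (4-1) gives, uniformly for $2\le\ell\le\ell'\le\tau(2b)$,
$$
\log M^\pm(\ell)=Z^\pm(\ell)+o(K),\qquad M^\pm(\ell')-M^\pm(\ell)\le\exp\Big(\max_{[\ell,\ell']}(\pm Z)+o(K)\Big).\tag{4-3}
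$$

*Claim B. $A(s)=\widehat A(s)+o(K)$ whenever $|s-b|\le K/2$.*

Take $\ell:=\tau(s)$ in (2-3). By (4-3), we get $u(s)\le Z^+(\ell)+o(K)$ and $v(s)\le Z^-(\ell)+o(K)$. But $u(s)+v(s)=2s=Z^+(\ell)+Z^-(\ell)$. Hence $u(s)=Z^+(\ell)+o(K)$, as claimed.

*Claim C. If $(b,K)$ is regular then $\rho(s)\le e^{-K/3}$ whenever $|s-b|\le K/2$.*

Assume that (4-2) holds with the upper sign. Put $\ell:=\tau(b-K)$ and $\ell':=\tau(b+K)$. By (4-2) and (4-3), each of the three numbers
$$
\frac{M^+(\ell')-M^+(\ell)}{M^+(\ell)},\qquad\frac{e^{2s}}{M^+(\ell')M^-(\ell')},\qquad\frac{M^+(\ell)M^-(\ell)}{e^{2s}}
$$
is at most $\beta:=e^{-K+o(K)}$. Use the first inequality of (2-3) at $\ell'$ and the second one at $\ell$. Since $u=2s-v$, we obtain
$$
(1+\beta)^{-1}M^+(\ell)\le e^{u(s)}\le(1+\beta)^2M^+(\ell).
$$
Thus the integral of $u'=2\|Y\|^2$ over $[b-K/2,b+K/2]$ is at most $3\beta$. By Lemma 2.1(ii), $\|Y\|$ changes by a factor of at most $e^3$ on a segment of length $1$. Hence $\|Y(s)\|^2\le2e^6\beta\le e^{-2K/3}$. If (4-2) holds with the lower sign, interchange $M^+,u,Y$ with $M^-,v,X$. Claim C is proved.

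Now let $s\in[b_i,b_{i+1}]$. Then $|s-b|\le K/2$ and $s^\theta\le K/3$. If $|\widehat F(b)|>3K$, then Claim B and the bound $|\widehat F'|\le2$ give $|F(s)|\ge2K-o(K)\ge s^\theta$. Otherwise Claims A and C give the second alternative in (3-1). Together with Claim B, this proves (i).

The only properties of the operator used above are Lemma 2.1 and the inequalities (2-3) with $\ell\le\tau(2b)$. The error terms in (4-3) do not depend on $N$. Thus (ii) holds with the same $s_0$. ∎

It remains to count the windows. The constant $1/3$ below is the rate of formation of singlets across a bond, which was computed within the renormalization group in [ReMo1].

**Lemma 4.3.** *Almost surely, $\limsup_{s\to\infty}\widehat F(s)/s>0>\liminf_{s\to\infty}\widehat F(s)/s$, and $\widehat F$ has at most $(\frac13+o(1))\log r$ zeros in $[1,r]$.*

*Proof.* The Brownian scaling of the pair $(Z_L,Z_R)$ is a mixing flow. Hence $x\mapsto e^{-x}\widehat F(e^x)$ is a stationary mixing process. The first claim follows from this and Lemma 4.1(i). By the ergodic theorem, the second claim will follow once we show that the number $n$ of zeros in $(1,e)$ satisfies $\mathbb En\le1/3$.

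Almost surely $\widehat F$ does not vanish at the rationals or at $e$. So it has no flat piece at the level $0$, and
$$
n=\lim_{\epsilon\to0}\frac1{2\epsilon}\int_1^e|\widehat F'(s)|\,1_{\{|\widehat F(s)|\le\epsilon\}}\,ds.
$$
By scaling, a given $s$ is almost surely not a corner. For smooth $\phi$, Lemma 4.1(i) gives $\mathbb E\phi(\widehat A(s))=\frac12\int_{-1}^1\phi(sy)\,dy$. Differentiating in $s$, we obtain $\mathbb E(\widehat A'(s)\mid\widehat A(s))=\widehat A(s)/s$. Since $|\widehat F'|=1+\widehat A_L'\widehat A_R'$, it follows that
$$
\mathbb E\big(|\widehat F'(s)|\ \big|\ \widehat A_L(s),\widehat A_R(s)\big)=1+\frac{\widehat A_L(s)\widehat A_R(s)}{s^2}.
$$
Fatou's lemma now yields
$$
\mathbb En\le\int_1^e\frac1{4s^2}\int_{-s}^s\Big(1-\frac{y^2}{s^2}\Big)dy\,ds=\int_1^e\frac{ds}{3s}=\frac13.\qquad∎
$$

**Theorem 4.4.** *Let the couplings be Brownian. Then almost surely the essential spectrum of $S$ is $\{-1,0,1\}$. The eigenvalues $x_i$ of $S$, counted with multiplicity, satisfy $\sum_i\big(x_i^2(1-x_i^2)\big)^p<\infty$ for each $p>0$, and*
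$$
\#\{i\mid\epsilon\le|x_i|\le1/2\}\le\Big(\frac13+o(1)\Big)\log\log\frac1\epsilon\qquad\text{as }\epsilon\to0.\tag{4-4}
$$

*Proof.* The summability follows from Propositions 4.2 and 3.3. It implies that the essential spectrum is contained in $\{-1,0,1\}$.

At the endpoints of a window, $F$ has opposite signs and $|F(s)|=s^\theta$. Since $F-\widehat F=o(s^\theta)$, all but finitely many windows contain a zero of $\widehat F$. By Lemma 4.3, $w(r)\le(\frac13+o(1))\log r$. Proposition 3.3 gives (4-4) with $1/(3\theta)$ in place of $1/3$. Now let $q\to\infty$.

We show next that $0$ lies in the essential spectrum. By Lemma 4.3, there are arbitrarily remote components of $G$ on which $F$ passes from $-s^\theta$ to $s^\theta$. The bounds on $F'$ in Section 3 show that they are windows of kind $X$. For these windows, $\|\eta_I\|\to1$, $S\eta_I\to0$ and $h_R\eta_I=e^{-s_I}Y_R(s_I)\to0$. Since $\ker h_R=0$, the vectors $\eta_I$ tend to $0$ weakly. So they form a Weyl sequence for $S$ at $0$.

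Finally, for $n\ge2$ we have $h\delta_n\in\ell^2(R)$, and hence
$$
\|h\delta_n\|\,\|S\delta_n\|\ge\langle h\delta_n,\Theta\delta_n\rangle=\langle\delta_n,|h|\delta_n\rangle\ge\|h\delta_n\|^2/\|h\|.
$$
Thus $\|S\delta_n\|\ge t_n/\|h\|$, and $S$ is not compact. By symmetry, both $1$ and $-1$ lie in the essential spectrum. ∎

**Example 4.5.** Standard couplings with $\bar\kappa=0$ and $\sigma>0$ are Brownian. To see this, define $W_j$, $j\in\mathbb Z$, by $W_0=0$ and $W_j-W_{j-1}=\kappa_j$. By (1-1),
$$
m_{2j+1}=t_0^{-1}e^{2W_j},\qquad m_{2j}=t_0t_{2j}^{-2}e^{-2W_j}.\tag{4-5}
$$
The moment condition implies that $\log t_n=O(|n|^\gamma)$ almost surely for some $\gamma<1/2$.

By the almost sure invariance principle, each of $(W_j)_{j\ge0}$ and $(W_{-j})_{j\ge0}$ can be coupled with a Brownian motion of variance $\sigma^2$ up to an error $O(j^\gamma)$, for some $\gamma<1/2$. We refer to [KoMaTu] and [Maj] for the i.i.d. case and to [PhSt] for Markov chains. In the i.i.d. case the two sequences are independent. In the Markov case they are independent given $\zeta_0$, and we carry out the couplings conditionally on $\zeta_0$. In either case the Brownian motions can be taken independent, and (4-1) follows from (4-5).

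**Remark 4.6.** The windows have the meaning expected from the renormalization group. Glue $Z_R(\ell)$ and $-Z_L(-\ell)$ into one potential on the line. At a zero $s$ of $\widehat F$ with slope $\pm2$, a maximum of this potential on one side of the cut and a minimum on the other side differ by $2s$. Beyond each of them, the potential retreats by $2s$ before passing that level. This is the rule by which a bond over the cut is decimated at the energy $e^{-s}$ (see [Fi2] and [LeMoFi]).

## 5. Finite chains

The reduced density matrix of the right half of the finite XX chain is a tensor product of two-level states with probabilities $(1\pm x)/2$, where $x$ runs over the eigenvalues of $S_N$. For the Ising chain, each pair $\pm x$ contributes only once. Let $H_\alpha(N)$ be the Rényi entropy of order $\alpha\in(0,\infty]$ of this density matrix. Let $n_N$ be the number of eigenvalues of $S_N$ in $[-1/2,1/2]$.

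**Theorem 5.1.** *Let the couplings be Brownian. Then $n_N\to\infty$ almost surely, and for each $p>0$ the sequence $\operatorname{Tr}\big(S_N^2(1-S_N^2)\big)^p$ is tight. For each $\alpha\in(0,\infty]$, the sequence $H_\alpha(N)-n_N\log2$ is tight for the XX chain, and $H_\alpha(N)-\frac12n_N\log2$ is tight for the Ising chain.*

*Proof.* Extend $S_N$ by the identity to $\ell^2(R)$. These operators converge strongly to $S$. By Theorem 4.4, the spectral subspace of $S$ for $(-1/2,1/2)$ is infinite dimensional. Hence $n_N\to\infty$.

In view of (1-2), the second claim reduces to the tightness of $\operatorname{Tr}|B_NS_N|^p$ for $p\le1$. For such $p$, the functional $\operatorname{Tr}|\cdot|^p$ is subadditive.

Fix $\theta$ as in Proposition 4.2. Split each half of the chain into $J$ intervals of even and nearly equal lengths. By Brownian scaling, we can choose first a small $\epsilon>0$ and then a large $J$ so that, for all large $N$, the following hold with probability as close to $1$ as we wish:

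- $\tau_L(8\epsilon\sqrt N)\le N$ and $\tau_R(8\epsilon\sqrt N)\le N$;
- the oscillation of $Z_L$ or $Z_R$ on each of the $2J$ intervals is at most $\epsilon\sqrt N/2$.

Assume that these conditions hold and that $N$ is large, depending on $s_0$ and on the constant in (4-1). By Proposition 4.2(ii), $h_N$ is non-resonant on $(s_0,4\epsilon\sqrt N)$. Choose an admissible $r\in[\epsilon\sqrt N,2\epsilon\sqrt N]$. By Proposition 3.2, $\operatorname{Tr}|B_N^{(r)}S_N|^p$ is bounded by a random constant that does not depend on $N$.

By (2-2), $B_N-B_N^{(r)}$ is a block of $\phi(h_N)$, where $|\phi(\lambda)|\le\min(1,e^{-r}/|\lambda|)$. So we must count the small eigenvalues of $h_N$.

The compression of $h$ to an interval of even length is invertible. The non-zero entries of its inverse are of the form $\pm\sqrt{m_im_j}$ with $i-j$ odd. By (4-1), for each of our $2J$ intervals the norm of the inverse is at most
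$$
N\exp\big(\epsilon\sqrt N/4+O(N^\gamma)\big)\le e^{\epsilon\sqrt N/2}.
$$
The direct sum of these compressions differs from $h_N$ by an operator of rank at most $4J$. Hence at most $4J$ eigenvalues of $h_N$ have modulus less than $e^{-\epsilon\sqrt N/2}$. Therefore
$$
\operatorname{Tr}\big|(B_N-B_N^{(r)})S_N\big|^p\le\operatorname{Tr}|\phi(h_N)|^p\le4J+2Ne^{-p\epsilon\sqrt N/2}.
$$
This proves the tightness.

Finally, the Rényi entropy of the distribution $(\frac{1+x}2,\frac{1-x}2)$ differs from $1_{\{|x|\le1/2\}}\log2$ by at most $C_\alpha\big(x^2(1-x^2)\big)^p$, where $p=\frac12\min(\alpha,1)$. Summing over the eigenvalues of $S_N$, we obtain the last claim. ∎

## 6. Types of the half-chain algebras

The integral formula also settles the two remaining regimes.

**Proposition 6.1.** *Suppose that $M^-(\infty)<\infty=M^+(\infty)$ on both halves, or that $M^+(\infty)<\infty=M^-(\infty)$ on both halves. Then $\mathcal M$ is of type $I$.*

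*Proof.* The boundary sites of the two halves have opposite parities. So the assumption implies that $\ker h=0$. Let $\ell\to\infty$ in (2-3). In the first case $v_L$ and $v_R$ are bounded above, and in the second case $u_L$ and $u_R$ are. In either case $|F(s)|\ge2s-C$. By Proposition 2.2, $B$ is of trace class. Apply (1-2) and Lemma 1.2(i). ∎

**Proposition 6.2.** *Suppose that there are $c_0,c_1\in(0,\infty)$ such that $M_R^+(\ell)\sim M_L^-(\ell)\sim c_1\ell$ and $M_R^-(\ell)\sim M_L^+(\ell)\sim c_0\ell$ as $\ell\to\infty$. Then $\mathcal M$ is a factor of type $III_1$.*

*Proof.* We first show that $e^{-A_R(s)}\to\sqrt{c_1/c_0}$ as $s\to\infty$. This is a simple case of the continuity theorem for strings [Kas].

By (2-3) with $\ell=2/E$, the function $A_R$ is bounded on $[0,\infty)$. Regard the numbers $g_j$ from (2-4), with $j$ odd and with $j$ even, as two step functions of the variable $Ej$. These functions are non-increasing and uniformly bounded. By Helly's theorem, each sequence $E\to0$ has a subsequence along which they converge to functions $\varphi$ and $\chi$, and $g_0$ converges to a number $f$. Summing (2-4) and passing to the limit, we obtain
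$$
\chi(y)=f-c_1\int_0^y\varphi,\qquad\varphi(y)=1-c_0\int_0^y\chi.
$$
This system has a bounded solution only if $f=\sqrt{c_1/c_0}$, as desired. In the same way, $e^{-A_L(s)}\to\sqrt{c_0/c_1}$. Hence $F(s)\to0$.

By (2-1), on each half we have $\langle X(s),X(r)\rangle\le Ce^{-|s-r|/2}$ for $s,r\ge0$. Also, for $y\ne y'$,
$$
\langle X(s+y),X(s+y')\rangle\to\Gamma(y-y')\quad\text{as }s\to\infty,\qquad\text{where }\Gamma(y):=\frac1{2\cosh(y/2)}.
$$
By Lemma 2.1(ii), the convergence extends to $y=y'$.

Let $B_+$ be the restriction of $B-B^{(0)}$ to the odd sites. Thus
$$
B_+=\int_0^\infty\frac{X_L(s)X_R(s)^{\mathsf T}}{\pi\cosh(F(s)/2)}\,ds.
$$
The number $\langle X_R(s),(B_+^*B_+)^jX_R(s)\rangle$ is a $2j$-fold integral of a product of $2j+1$ inner products as above and $2j$ weights $1/(\pi\cosh(F/2))$. The Fourier transform of $\Gamma$ is $\pi/\cosh(\pi z)$. By dominated convergence, this number tends to
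$$
\pi^{-2j}\,\Gamma^{*(2j+1)}(0)=\frac12\int_{\mathbb R}\frac{dz}{\cosh^{2j+1}(\pi z)}.
$$
These limits are the moments of a measure whose support is $[0,1]$. Hence the spectrum of $B_+^*B_+$ contains $[0,1]$. Since $B^{(0)}$ is compact, the spectrum of $B^*B=1-S^2$ also contains $[0,1]$. Apply Lemma 1.2(iii). ∎

**Theorem 6.3.** *For standard couplings, the following hold almost surely in both models.*

*(i) If $\bar\kappa\ne0$ then $\mathcal M$ is of type $I$.*

*(ii) If $\bar\kappa=0$ and $\sigma>0$ then $\mathcal M$ is the hyperfinite factor of type $II_\infty$.*

*(iii) If $\bar\kappa=\sigma=0$ and $\mathbb Et_0^{-2}<\infty$ then $\mathcal M$ is a factor of type $III_1$.*

*Proof.* (i) We have $W_j/j\to\bar\kappa$ as $|j|\to\infty$, and $\log t_n=o(|n|)$. In view of (4-5), Proposition 6.1 applies.

(ii) Combine Example 4.5, Theorem 4.4 and Lemma 1.2(ii).

(iii) We claim that $\kappa_j=\Phi(\zeta_j)-\Phi(\zeta_{j-1})$ for a bounded function $\Phi$. In the i.i.d. case, $\kappa_j=0$. In the Markov case, let $P$ be the transition matrix and solve the Poisson equation $f-Pf=\kappa$, where $\kappa_j=\kappa(\zeta_j)$. The martingale differences $f(\zeta_j)-Pf(\zeta_{j-1})$ have variance $\sigma^2=0$. So we can take $\Phi:=-Pf$.

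Now (4-5) gives
$$
m_{2j+1}=c\,e^{2\Phi(\zeta_j)},\qquad m_{2j}=c^{-1}t_{2j}^{-2}e^{-2\Phi(\zeta_j)},
$$
where $c>0$ does not depend on $j$. By the ergodic theorem, the assumption of Proposition 6.2 holds. ∎

**Corollary 6.4.** *Let the $t_n$ be bounded and i.i.d., with $\mathbb E|\log t_0|^{2+\epsilon}<\infty$ for some $\epsilon>0$. If $t_0$ is constant then $\mathcal M$ is of type $III_1$. Otherwise $\mathcal M$ is almost surely the hyperfinite factor of type $II_\infty$.*

## 7. Concluding remarks and open problems

1. By [Lu–Wi], every normal state of a type $III_1$ factor can embezzle entanglement, while no normal state of a semifinite factor can. Thus arbitrarily weak i.i.d. bond disorder destroys the embezzlement found in [LuStWi1]. For an ideal product of singlets, the absence of embezzlement was noted in [Si].

2. Corollary 6.4 shows that the dichotomy between the types $I$ and $III_1$ from [LiYi] fails for nearest neighbour free fermions if the translation invariance holds only in distribution. Theorem 6.3(iii) agrees with the prediction of [Ho–Vo] that locally correlated disorder can protect the clean critical point. What is the type when $\bar\kappa=\sigma=0$ and $\mathbb Et_0^{-2}=\infty$?

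3. Is (4-4) an asymptotic equality? This would require lower bounds on the defects of the singlets, which we have not proved.

4. We considered a single cut only. Does Theorem 5.1 hold for a block of $N$ spins inside the infinite chain?

5. The conjecture of Refael and Moore also covers the random antiferromagnetic Heisenberg chain, to which our method does not apply. Is its half-chain algebra of type $II_\infty$?

6. Can stationary ergodic couplings produce a factor of type $III_\lambda$ with $\lambda<1$?
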